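\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\A{\mathbb{A}}
\def\m{\mathfrak{m}}
\def\a{\mathbf{a}}
\def\F{\mathcal{F}}
\def\R{\mathcal{R}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\sR{\mathsf{R}}
\def\sU{\mathsf{U}}
\def\te{\tilde e}
\def\tf{\tilde f}
\def\pr{\mathrm{pr}}
\def\Uf{U_{\mathrm{fin}}}

\title{Whurl relations and Kirillov--Reshetikhin crystals of mixed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam, Pylyavskyy and Sakamoto asked for the symmetry behind the whurl relation,
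a Yang--Baxter map attached to wires of mixed directions.
We determine it for any number of wires and any directions.
We construct crystal bases for a family $W^{r,s}$ of unitary, in general non-integrable,
modules over a quantum affine algebra of type $A$,
and prove that their $R$-matrices become bijections at $q=0$.
The whurl relation is the case $r=1$.
The Kashiwara operators do not suffice to characterize these bijections,
but they do once we add reflections that exchange opposite wires.
\end{abstract}
\maketitle

\section{Introduction}
The box-ball system of Takahashi--Satsuma \cite{TS} is a cellular automaton
in which every finite configuration splits into solitons.
About a decade after its discovery it was understood \cite{HHIKTT,FOY}
that its local rule is a combinatorial $R$-matrix,
that is, what remains at $q=0$ of an intertwiner for a quantum affine algebra.

Behind this lies the theory of Kirillov--Reshetikhin (KR) crystals \cite{KMN1,KMN2}.
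In type $A$ it rests on three facts.
The module attached to a rectangle has a crystal base.
The $R$-matrix between two such modules becomes a bijection at $q=0$.
This bijection can be recognized from the crystal structure alone.

Lam--Pylyavskyy \cite{LP} found a larger family of Yang--Baxter maps, the whurl relations,
by studying networks on a cylinder.
There is one such map for each way of directing $n$ parallel wires,
and the usual combinatorial $R$-matrix appears when all directions agree.
From three wires of mixed directions, Lam--Pylyavskyy--Sakamoto \cite{LPS}
built the box-basket-ball system and showed that it is solitonic.
They took this as evidence of a hidden symmetry of the general whurl relation,
and posed the problem of finding it.

\bigskip

In this article we solve that problem by establishing the three facts above
for arbitrary directions of the wires.
To a sequence of signs $\tau$, an integer $r\geq1$ and an integer $s$ of either sign
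we attach a module $W^{r,s}_\tau$ over $U_q'(\widehat{\mathfrak{sl}}_n)$.
If all signs are $+$, it is a KR module.
If $p$ signs are $+$ and $m$ are $-$, it is in general infinite dimensional and not integrable,
and $\bigoplus_sW^{r,s}_\tau$ deforms the space of $SL_r$-invariant polynomials in $p$ vectors and $m$ covectors.
We prove that every $W^{r,s}_\tau$ has a crystal base (Theorem \ref{th:KR}),
and that the $R$-matrix between any two of them reduces at $q=0$
to an explicit Yang--Baxter bijection, which for $r=1$ is the whurl relation
(Theorem \ref{th:main}).

The third fact requires a new ingredient.
At a node between opposite wires, the Kashiwara operators act on just one end of a tensor product.
Consequently the crystal of a simple module can be disconnected and can have automorphisms
(Example \ref{ex:disconnected}).
What is missing is a reflection that exchanges the two wires
and shifts particle pairs cyclically through the tensor factors.
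In the box-basket-ball system it is the step that moves the empty baskets.
With reflections included, the components of the crystal correspond exactly to the simple summands
for $U_q(\mathfrak{gl}_n)$ (Theorem \ref{th:components}),
and the whurl relation becomes the unique isomorphism of crystals.

The proofs use Howe duality.
In the dual picture each wire is a finite dimensional module, whatever its direction,
and the affine node comes from moving the first wire to the last position.
This turns the intertwining property of the $R$-matrix into an identity
that does not mention directions (Proposition \ref{prop:universal}).
We prove that identity in Section \ref{sec:proof}, using the known theory of ordinary KR modules.

Several earlier works are close to ours.
For $r=1$ the modules and their quantum $R$-matrices were obtained by Kuniba \cite{Ku}
from the tetrahedron equation, whose $q=0$ form is the tropical braid move underlying whurls.
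For two blocks of equal signs, Kwon--Lee \cite{KL} studied fusion of such modules,
and Kwon--Park \cite{KP} defined combinatorial $R$-matrices and energies on the Fock space by duality.
Operators that act on one end of a tensor product occur for superalgebras \cite{BKK}
and for oscillator modules of type $C$ \cite{KO}.
The relation between $R$-matrices and the Weyl group of the dual algebra is known
at the quantum \cite{TV}, crystal \cite{NY,Sh} and birational \cite{LP} levels.
Our use of rotation follows the cyclic symmetry of invariant tensors \cite[28.2.9]{Lu}, \cite{FK}.
To our knowledge the affine crystal bases of $W^{r,s}_\tau$ for mixed signs, the limits of their $R$-matrices
and the characterization by reflections are new.

\bigskip

Two further directions seem natural.
Proposition \ref{prop:universal} holds for all finite dimensional modules of the dual algebra,
so it should also accommodate fermionic wires, and thereby join the systems of \cite{LPS} and \cite{HI}.
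One may also ask for other affine types, where rotation is not available.
We treat neither question here.

\section{Whurl relations and oscillator modules}

\subsection{The whurl relation}
Fix $n\geq2$ and a \emph{signature} $\tau=(\tau_1,\dots,\tau_n)\in\{+1,-1\}^n$,
recording the directions of the wires.
Wire indices are read modulo $n$.
Let $p$ and $m$ be the numbers of plus and minus signs.
The \emph{level} of $x\in\Z_{\geq0}^n$ is $\sum_i\tau_ix_i$.

For $x,y\in\Z_{\geq0}^n$ put $(t_i,u_i)=(x_i,y_i)$ if $\tau_i=+$,
and $(t_i,u_i)=(y_i,x_i)$ if $\tau_i=-$. Set
\[
\kappa_i=\min_{0\leq j<n}\,(u_i+\dots+u_{i+j-1}+t_{i+j+1}+\dots+t_{i+n-1}).
\]
The tropical \emph{whurl relation} \cite[Section 6]{LP} is the map $(x,y)\mapsto(x',y')$ given by
\begin{equation}\label{eq:whurl}
x_i'=y_i+\tau_i(\kappa_{i+1}-\kappa_i),\qquad
y_i'=x_i-\tau_i(\kappa_{i+1}-\kappa_i).
\end{equation}
For $\tau=(+,-,+)$ it is the interaction of a carrier $x$ with a site $y$ in \cite[Section 4.2]{LPS}.
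The three coordinates then count free places, baskets and balls.

\subsection{Oscillator modules}
Let $\K=\bigcup_d\mathbb R((q^{1/d}))$, ordered so that $q$ is positive and infinitesimal.
This field is real closed.
Let $\A$ be its valuation ring and $\m$ the maximal ideal.
The symbol $\equiv$ means congruence modulo $\m$.
Put $[k]=(q^k-q^{-k})/(q-q^{-1})$.

Let $U=U_q'(\widehat{\mathfrak{sl}}_n)$, with generators $E_i,F_i,K_i^{\pm1/2}$ $(i\in\Z/n\Z)$ and coproduct
\begin{equation}\label{eq:coproduct}
\Delta(X_i)=X_i\otimes K_i^{1/2}+K_i^{-1/2}\otimes X_i\qquad(X=E,F).
\end{equation}
To wire $i$ attach a space with orthonormal basis indexed by $x_i\in\Z_{\geq0}$.
Put $\nu_i=x_i$ if $\tau_i=+$, and $\nu_i=-1-x_i$ if $\tau_i=-$.
Let $\a_i^+$ raise $\nu_i$ by one with coefficient $|[\nu_i+1]|^{1/2}$,
and let $\a_i^-$ lower it by one with coefficient $\tau_i|[\nu_i]|^{1/2}$.
For either sign,
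\[
\a_i^+\a_i^-=[\nu_i],\qquad \a_i^-\a_i^+=[\nu_i+1],\qquad (\a_i^+)^*=\tau_i\a_i^-.
\]
By \cite{Ha,Ku}, the formulas
\[
E_i=z^{\delta_{i0}}\a_i^+\a_{i+1}^-,\qquad
F_i=z^{-\delta_{i0}}\a_i^-\a_{i+1}^+,\qquad
K_i=q^{\nu_i-\nu_{i+1}}
\]
define a $U$-module $W_\tau(z)$ with basis $|x\rangle$, $x\in\Z_{\geq0}^n$.
The action preserves the level.
We write $\Uf=U_q(\mathfrak{gl}_n)$ for the algebra generated by the $E_i,F_i$ with $1\leq i<n$
and the $q^{\pm\nu_i/2}$. Weights always refer to $\mathfrak{gl}_n$.
Node $i$ is \emph{compact} if $\tau_i=\tau_{i+1}$.

Let $\tau'=(\tau_2,\dots,\tau_n,\tau_1)$.
The \emph{rotation} $\pi:W_\tau(z)\to W_{\tau'}(z)$ is
$\pi|x_1,\dots,x_n\rangle=z^{\tau_1x_1}|x_2,\dots,x_n,x_1\rangle$.
On tensor products it acts on every factor. From the formulas we get
\begin{equation}\label{eq:rotation}
\pi X_i=X_{i-1}\pi\qquad(X=E,F,K,\quad i\in\Z/n\Z).
\end{equation}

\subsection{Crystal bases}
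Call a module \emph{unitary} if it has a positive definite symmetric bilinear form
for which the weight spaces are orthogonal and $E_i^*=\tau_i\tau_{i+1}F_i$.
By \eqref{eq:coproduct} this property passes to tensor products.
All our weight spaces will be finite dimensional.
The lattice $L=\{v\mid(v,v)\in\A\}$ is the $\A$-span of any orthonormal basis,
and $L/\m L$ is a real inner product space.

The \emph{Kashiwara operators} are $\te_i=E_i(E_i^*E_i)^{-1/2}$, taken to be zero on $\ker E_i$,
and $\tf_i=\te_i^{\,*}$.
They move unit vectors along $U_q(\mathfrak{sl}_2)$-strings and preserve $L$.
A \emph{crystal base} is an orthonormal basis $B$ of $L/\m L$ consisting of weight vectors,
such that $\te_iB$ and $\tf_iB$ lie in $\pm B\cup\{0\}$.
We regard basis vectors up to sign throughout.
For finite dimensional modules this is a crystal pseudobase in the sense of \cite{KMN2},
written in the orthonormal normalization of \cite{DJM}.

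\begin{theorem}\label{th:Kas}\cite{Ka1}
Let $V$ be a tensor product of simple finite dimensional unitary $U_q(\mathfrak{gl}_N)$-modules.
\begin{enumerate}
\item The product of their crystal bases is a crystal base of $V$.
To compute the operators at a node, write $\varphi(b)$ closing brackets followed by
$\varepsilon(b)$ opening brackets for each factor $b$, and match brackets as usual.
Then $\tf$ reverses the last unmatched closing bracket and $\te$ reverses the first unmatched opening bracket.
\item The module $V$ is an orthogonal sum of simple modules whose crystal bases are the connected components.
\end{enumerate}
\end{theorem}

Here $\varepsilon$ and $\varphi$ count how often $\te$ and $\tf$ can be applied.
The order of factors in (1) is opposite to that of \cite{Ka1}, as dictated by \eqref{eq:coproduct}.

\section{The crystal of the Fock space}

\subsection{The dual action}
Let $\F_\tau$ be the $\Uf$-module $W_\tau(1)^{\otimes N}$.
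Its basis consists of the $n\times N$ matrices $(x_{ij})$ with entries in $\Z_{\geq0}$,
the columns being the tensor factors.
A weight space is obtained by fixing the row sums.

The \emph{dual algebra} $\sU=U_q(\mathfrak{gl}_N)$ acts on row $i$ by
$\sE_j=\a^+_{ij}\a^-_{i,j+1}$ and $\sF_j=\a^-_{ij}\a^+_{i,j+1}$,
where the row has dual weight $\tau_i(x_{i1},\dots,x_{iN})$.
The rows with sum $a$ span a simple module $S_a^{\tau_i}$,
the $a$-th symmetric power of the vector representation or its dual.
We let $\sU$ act on $\F_\tau$ as on the tensor product of the rows from top to bottom,
again using \eqref{eq:coproduct}. Note that $\sE_j^*=\sF_j$ for all $\tau$.
For $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Z^N$,
let $V_\lambda$ be the simple $\sU$-module of highest weight $\lambda$ and $B(\lambda)$ its crystal.

\begin{prop}\label{prop:Howe}
The actions of $\Uf$ and $\sU$ commute, and every $\sU$-homomorphism between two weight spaces
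of $\F_\tau$ is given by an element of $\Uf$.
Hence $\F_\tau=\bigoplus_\lambda L_\lambda\otimes V_\lambda$,
where the nonzero $L_\lambda$ are absolutely simple and pairwise non-isomorphic $\Uf$-modules.
\end{prop}

\begin{proof}
The terms of $E_i$ outside columns $j,j+1$ commute with $\sE_j$ and $\sF_j$, and likewise with the roles exchanged.
So we may assume $n=N=2$.
Write $E=E^1+E^2$, $\sE=\sE^1+\sE^2$ and $\sF=\sF^1+\sF^2$ as in \eqref{eq:coproduct}.
Using $[\nu+1]-q^{\mp1}[\nu]=q^{\pm\nu}$ we find
\begin{align*}
[E^1,\sE^2]=-[E^2,\sE^1]&=\a_{11}^+\a_{22}^-\,q^{\nu_{12}+\nu_{21}+(1-\nu_{11}-\nu_{22})/2},\\
[E^2,\sF^2]=-[E^1,\sF^1]&=\a_{12}^+\a_{21}^-\,q^{-\nu_{11}-\nu_{22}+(\nu_{12}+\nu_{21}-1)/2},
\end{align*}
and the other four commutators vanish.
Thus $E$ commutes with $\sE$ and $\sF$, and so does $F=\pm E^*$.

After rescaling the basis, all these operators have entries in $\mathbb Q[q^{\pm1/2}]$.
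At $q=1$ the second assertion is classical Howe duality \cite{Ho,KV}.
The dimension of the space of homomorphisms is the same for $q=1$ and for generic $q$.
So monomials in the generators that span this space at $q=1$ also span it over $\K$.
\end{proof}

When the signs form two blocks, the $L_\lambda$ deform the unitary highest weight modules of $U(p,m)$ studied in \cite{KV}.

\subsection{Combinatorial description}

\begin{prop}\label{prop:rule}
The matrices form a crystal base of $\F_\tau$ for both actions.
\begin{enumerate}
\item The dual operators at node $j$ follow the bracket rule, where row $i$ has
$(\varphi,\varepsilon)=(x_{ij},x_{i,j+1})$ if $\tau_i=+$ and $(x_{i,j+1},x_{ij})$ if $\tau_i=-$.
\item At a compact node $i$ the operators follow the bracket rule, where column $j$ has
$(\varphi,\varepsilon)=(x_{ij},x_{i+1,j})$ if $\tau_i=+$ and $(x_{i+1,j},x_{ij})$ if $\tau_i=-$.
\item If $(\tau_i,\tau_{i+1})=(+,-)$, then $\te_i$ adds $1$ to $x_{iN}$ and $x_{i+1,N}$.
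If $(\tau_i,\tau_{i+1})=(-,+)$, then $\tf_i$ adds $1$ to $x_{i1}$ and $x_{i+1,1}$.
In both cases the other operator undoes this when possible, and gives $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are Theorem \ref{th:Kas}.
For (3) put $h_j=x_{ij}+x_{i+1,j}+1\geq1$ and $h=\sum_jh_j$. Note that $h$ is constant on a weight space.
In the case $(+,-)$, the term of $E_i$ acting on column $j$ has coefficient
\[
\pm\bigl([x_{ij}+1][x_{i+1,j}+1]\bigr)^{1/2}\,q^{(\sum_{k>j}h_k-\sum_{k<j}h_k)/2}
=\pm q^{(1-h)/2}\,q^{\sum_{k>j}h_k}(1+O(q)).
\]
So $q^{(h-1)/2}E_i$ is congruent to the isometry that adds a pair in column $N$, and hence so is $\te_i$.
In the case $(-,+)$ the same computation for $F_i$ gives the factor $q^{\sum_{k<j}h_k}$,
and column $1$ dominates.
\end{proof}

For a matrix $X$, the component of $X$ under the dual operators is isomorphic to a unique $B(\lambda)$.
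We call $\lambda$ the \emph{type} of $X$ and write $P(X)\in B(\lambda)$ for the image of $X$.
By Proposition \ref{prop:Howe}, the $\te_i$ and $\tf_i$ commute with the dual operators, so they preserve $P$.

If all signs are $+$, the converse holds:
matrices with equal $P$ are connected by the $\te_i,\tf_i$.
This is the crystal form of the RSK correspondence \cite{vL}.
Reversing the order of the columns gives the same statement when all signs are $-$.

\subsection{Reflections}
Let $1\leq i<n$ be a non-compact node.
Among rows $i$ and $i+1$, call the one with sign $+$ $\xi$ and the one with sign $-$ $\eta$.
These rows are determined by
\[
d_j=\xi_j-\eta_j,\qquad c_j=\min(\xi_j,\eta_j)\qquad(j\in\Z/N\Z).
\]
We say that column $j$ contains $c_j$ \emph{pairs}.
The \emph{reflection} $\sigma_i$ exchanges the two rows together with their signs, keeps $d$,
and moves all pairs cyclically by one column.
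They move to the right if $\xi$ was the upper row, and to the left if $\eta$ was.
Thus $\sigma_i^2=1$, and $\sigma_i$ changes the signature.
This map is the combinatorial $R$-matrix between a symmetric power and its dual, as in \cite{KOY}.

\begin{lemma}\label{lem:reflection}
The reflection $\sigma_i$ commutes with the dual crystal operators.
\end{lemma}

\begin{proof}
It suffices to consider the two rows. Let $\theta(\cdot)\in\{0,1\}$ denote truth value.
By Proposition \ref{prop:rule}(1), the dual lowering operator at node $j$
subtracts $1$ from $d_j$ and adds $1$ to $d_{j+1}$.
It adds $\theta(d_j>0)-\theta(d_{j+1}\geq0)$ to $c_j$ if $\xi$ is the upper row,
and to $c_{j+1}$ if $\eta$ is.
It changes nothing else, and it gives $0$ exactly when this entry of $c$ would become negative.
The shift of $c$ carries one rule to the other.
\end{proof}

\begin{example}
Let $\tau=(+,-,+)$ and regard the columns as consecutive sites of the box-basket-ball system.
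The number of pairs in rows $1,2$ is the number of empty baskets at a site.
So, apart from exchanging the two rows, $\sigma_1$ moves each empty basket to the next site.
This is the first half of the time evolution in \cite[Section 3.1]{LPS}.
\end{example}

\begin{remark}
Reflections also come from the quantum group.
The modules $S_a^+\otimes S_b^-$ and $S_b^-\otimes S_a^+$ are isomorphic and multiplicity free.
So by Theorem \ref{th:Kas}(2), $\sigma_i$ is the reduction of an isometry $\Sigma_i$ commuting with $\sU$.
By Proposition \ref{prop:Howe}, each $\Sigma_i^{-1}\te_k\Sigma_i$ acts on a weight space as an element of $\Uf$.
\end{remark}

Fix $p$ and $m$, and consider the matrices of all signatures with $p$ plus and $m$ minus signs at once.
A \emph{full component} is a connected component of this set under $\te_i,\tf_i,\sigma_i$ $(1\leq i<n)$.
An \emph{isomorphism} is a bijection that preserves signatures and weights and commutes with these operators.

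\begin{theorem}\label{th:components}
Two matrices $X,Y$ lie in the same full component if and only if $P(X)=P(Y)$.
The types that occur are the $\lambda$ with at most $p$ positive and at most $m$ negative entries.
In a full component of type $\lambda$, the matrices of a given signature form a crystal base of $L_\lambda$.
Full components of different types are not isomorphic, and a full component has no nontrivial automorphism.
\end{theorem}

\begin{proof}
All the operators preserve $P$ and commute with the dual operators.
So it suffices to consider a full component on which $P$ is the highest element of $B(\lambda)$.
Choose $X$ in it with the least possible sum of entries.
Reflections preserve this sum, so we may assume that the $m$ minus rows come first.

By the bracket rule, the block of plus rows is itself of dual highest weight,
say $\alpha=(\alpha_1\geq\dots\geq\alpha_\ell>0)$.
Using the compact nodes of this block, we may assume that its $k$-th row from the bottom
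has the single entry $\alpha_k$, in column $k$.

We claim that the minus rows vanish in columns $1,\dots,\ell$.
Otherwise let $\eta$ be the lowest minus row that does not.
The minus rows below $\eta$ form no pairs with plus rows,
so reflections move them past the plus block without changing any row.
Now move $\eta$ down through the plus block.
When it passes the $k$-th row from the bottom, with $k\geq2$, it can lose entries only in column $k$.
If $k\leq\ell$ and $\eta_k>0$, it gains a positive entry in column $k-1$.
Hence $\eta_1>0$ when it arrives just above the last plus row.
These two rows have a pair in column $1$, which can be removed by Proposition \ref{prop:rule}(3).
This contradicts minimality and proves the claim.

For $j\leq\ell$ the minus block thus has $\varepsilon_j=0$.
For $j>\ell$ the same holds, because $X$ has dual highest weight and the plus block vanishes in these columns.
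So the minus block also has dual highest weight, say $-(0,\dots,0,\beta_k,\dots,\beta_1)$ with $k\leq N-\ell$, and
\[
\lambda=(\alpha_1,\dots,\alpha_\ell,0,\dots,0,-\beta_k,\dots,-\beta_1).
\]
Therefore $\lambda$ determines $\alpha$ and $\beta$.
By the statement for equal signs, the compact nodes connect $X$ to a matrix depending only on $\lambda$.
This proves the first assertion.
The second follows, since any $\alpha,\beta$ with $\ell\leq p$, $k\leq m$ and $k+\ell\leq N$ can be realized.
The third follows from Theorem \ref{th:Kas}(2), applied to the weight spaces of $\F_\tau$.

Finally, we have shown that the matrices with least sum and with minus rows first
form a connected crystal for $\mathfrak{gl}_m\times\mathfrak{gl}_p$.
Its highest weight determines $(\alpha,\beta)$ and so $\lambda$.
An automorphism fixes its highest element, and hence the whole full component.
\end{proof}

\section{Kirillov--Reshetikhin modules}

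\subsection{Rotation of invariants}
In this section the dual algebra is $U_q(\mathfrak{gl}_r)$.
For a dual module $V$ let $V^{(s^r)}$ be the space of vectors of weight $(s,\dots,s)$ killed by all $\sE_j$.
They are then killed by all $\sF_j$ too.
Let $2\rho=(r-1,r-3,\dots,1-r)$.
For finite dimensional dual modules $Y,Z$ define
\[
\pi_{Y,Z}:Y\otimes Z\to Z\otimes Y,\qquad
y\otimes y'\mapsto q^{-\langle2\rho,\mathrm{wt}\,y\rangle}\,y'\otimes y.
\]

\begin{lemma}\label{lem:rotation}
The map $\pi_{Y,Z}$ restricts to a bijection $(Y\otimes Z)^{(s^r)}\to(Z\otimes Y)^{(s^r)}$.
If $Y=S_a^\pm$ and $Z$ is a tensor product of rows, this bijection is an isometry
and induces a bijection of crystal bases.
\end{lemma}

\begin{proof}
Let $v=\sum_\mu v_\mu$ have weight $(s^r)$, with $v_\mu\in Y_\mu\otimes Z$,
and put $w=\sum_\mu q^{-\langle\rho,\mu\rangle}v_\mu$.
By \eqref{eq:coproduct}, $v$ is killed by $\sE_j$ and $\sF_j$ if and only if
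\begin{equation}\label{eq:w}
(\sE_j\otimes1+1\otimes\sE_j)w=0,\qquad(\sF_j\otimes1+1\otimes\sF_j)w=0.
\end{equation}
The vector attached in the same way to $\pi_{Y,Z}v$ is $w$ with its factors exchanged.
This gives the first claim.

Using the form, view $w$ as a linear map $T:Z\to Y$.
Then \eqref{eq:w} reads $\sE_jT=-T\sF_j$ and $\sF_jT=-T\sE_j$.
It follows that $TT^*$ commutes with the action on the simple module $Y$, so it is a scalar $c$.
Hence
\[
\|v\|^2=c\sum_\mu q^{\langle2\rho,\mu\rangle}\dim Y_\mu,\qquad
\|\pi_{Y,Z}v\|^2=c\sum_\mu q^{-\langle2\rho,\mu\rangle}\dim Y_\mu .
\]
These agree, because the character of $Y$ is symmetric.

Now split $Z=\bigoplus Z_k$ as in Theorem \ref{th:Kas}(2).
The spaces $(Y\otimes Z_k)^{(s^r)}$ and $(Z_k\otimes Y)^{(s^r)}$ are zero or lines.
In the latter case each is spanned by a unit vector congruent to a crystal basis element.
The isometry $\pi_{Y,Z}$ maps one unit vector to the other, up to sign.
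\end{proof}

\subsection{Existence of crystal bases}
For $r\geq1$ and $s\in\Z$ define
\[
W^{r,s}_\tau=\F_\tau^{(s^r)}\ \subset\
W_\tau(q^{1-r})\otimes W_\tau(q^{3-r})\otimes\dots\otimes W_\tau(q^{r-1}).
\]
As a $\Uf$-module it is $L_{(s^r)}$.
It is nonzero when $s=0$, when $s>0$ and $r\leq p$, and when $s<0$ and $r\leq m$.
We consider only these cases.
Let $B^{r,s}_\tau$ be the set of $n\times r$ matrices of type $(s^r)$.
These are the matrices whose columns all have level $s$ and whose dual bracket words are all completely matched.
In particular $B^{1,s}_\tau$ is the set of vectors of level $s$.
We identify a tensor product of such sets with a set of matrices by writing the factors side by side.

\begin{theorem}\label{th:KR}
The space $W^{r,s}_\tau$ is a simple unitary $U$-module with crystal base $B^{r,s}_\tau$.
Rotation induces a bijection $\pr:B^{r,s}_\tau\to B^{r,s}_{\tau'}$.
A tensor product of such modules has the product of the $B^{r,s}_\tau$ as a crystal base.
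On it, the operators for $1\leq i<n$ are those of Proposition \ref{prop:rule}, and
\[
\te_0=\pr^{-1}\te_{n-1}\pr,\qquad\tf_0=\pr^{-1}\tf_{n-1}\pr,
\]
where $\pr$ acts on every factor.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Howe}, $W^{r,s}_\tau$ is a simple $\Uf$-module, and it inherits a unitary form from $\F_\tau$.
By Theorem \ref{th:Kas}(2), its lattice reduces to the span of $B^{r,s}_\tau$.
The same holds for tensor products, which are $\Uf$-submodules of a larger Fock space.
So Proposition \ref{prop:rule} gives everything for $1\leq i<n$.

With our spectral parameters, the rotation $\pi$ is exactly $\pi_{Y,Z}$,
where $Y$ is the first row and $Z$ is the product of the other rows.
By Lemma \ref{lem:rotation} it is an isometry $W^{r,s}_\tau\to W^{r,s}_{\tau'}$ inducing a bijection $\pr$.
By \eqref{eq:rotation} we have $E_0=\pi^{-1}E_{n-1}\pi$ and $F_0=\pi^{-1}F_{n-1}\pi$, also on tensor products.
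So all the assertions for node $0$ follow from those for node $n-1$ in signature $\tau'$.
\end{proof}

\begin{example}
Let $r=2$. Join matched brackets by edges, and contract the brackets of row $i$ to a vertex $i$ on a circle.
This identifies $B^{2,s}_\tau$ with the loopless noncrossing multigraphs on $n$ vertices
satisfying $\sum_i\tau_i\deg(i)=2s$.
The map $\pr$ rotates the graph.
At a non-compact node the Kashiwara operators add or delete an edge between $i$ and $i+1$.
\end{example}

We write $W^{r,s}_\tau(z)$ for the module in which $E_0$ and $F_0$ are multiplied by $z$ and $z^{-1}$.

\begin{lemma}\label{lem:simple}
Over $\K(z_1,\dots,z_k)$, the module $W^{r_1,s_1}_\tau(z_1)\otimes\dots\otimes W^{r_k,s_k}_\tau(z_k)$ is absolutely simple.
\end{lemma}

\begin{proof}
Specialize to $q=1$ as in Proposition \ref{prop:Howe}.
We obtain a tensor product of absolutely simple $\mathfrak{sl}_n$-modules,
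on which the loop algebra acts by evaluation at distinct points.
The loop algebra surjects onto $\mathfrak{sl}_n^{\oplus k}$, so this product is absolutely simple.
By the density theorem, monomials in the $E_i,F_i$ span all linear maps between any two weight spaces.
These spaces are finite dimensional, so the same is true for generic $q$.
\end{proof}

\section{Combinatorial $R$-matrices}

\subsection{Some definitions}
Fix $(r,s)$ and $(r',s')$, put $N=r+r'$, and abbreviate
$W=W_\tau^{r,s}$, $W'=W_\tau^{r',s'}$, with crystals $B$, $B'$. Let
\[
\chi=(\underbrace{s,\dots,s}_r,\underbrace{s',\dots,s'}_{r'}),\qquad
\chi'=(\underbrace{s',\dots,s'}_{r'},\underbrace{s,\dots,s}_r).
\]
For a $\sU$-module $V$ let $V^\chi$ be the space of vectors of weight $\chi$ killed by all $\sE_j$ with $j\neq r$.
Define $V^{\chi'}$ likewise, with $j\neq r'$.
Then $W\otimes W'=\F_\tau^\chi$ and $W'\otimes W=\F_\tau^{\chi'}$.

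After a twist by a power of the determinant, both $\dim V_\lambda^\chi$ and $\dim V_\lambda^{\chi'}$
equal the Littlewood--Richardson coefficient of $\lambda$ in a product of two rectangles.
This coefficient is $0$ or $1$ \cite{St}.
So a dual component that meets $B\otimes B'$ contains exactly one element $X$ of it,
and exactly one element of $B'\otimes B$.
We call the latter $\R(X)$. This defines a bijection $\R:B\otimes B'\to B'\otimes B$.
For $X$ of type $\lambda$ we put
\[
H(X)=H(\lambda)=\sum_{j}\max\bigl(\lambda_j-\max(s,s'),\,0\bigr).
\]

Whenever $V_\lambda^\chi\neq0$, fix unit vectors $v_\lambda\in V_\lambda^\chi$ and $v_\lambda'\in V_\lambda^{\chi'}$.
A family of scalars $\gamma_\lambda\in\K(z)$ defines maps $\sR:V^\chi\to V^{\chi'}$ over $\K(z)$,
natural in $V$, by $v_\lambda\mapsto\gamma_\lambda v'_\lambda$.

For finite dimensional $\sU$-modules $Y,Z$ we have a map $\pi_{Y,Z}:(Y\otimes Z)^\chi\to(Z\otimes Y)^\chi$.
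It exchanges the factors and multiplies a vector of $Y$ of weight $\mu$ by $\prod_j\zeta_j^{\mu_j}$, where
\[
\zeta=(zq^{1-r},zq^{3-r},\dots,zq^{r-1},\ q^{1-r'},q^{3-r'},\dots,q^{r'-1}).
\]
It is well defined by Lemma \ref{lem:rotation}, applied to each block.
For $\chi'$ we use the same definition with the two blocks of $\zeta$ exchanged.
If $Y$ is the first row and $Z$ the remaining rows,
these maps are the rotations of $W(z)\otimes W'$ and $W'\otimes W(z)$.

We extend the valuation to $\K(z)$ by the Gauss valuation, so that $z$ is a unit and the residue field is $\mathbb R(z)$.

\begin{prop}\label{prop:universal}
There is a family $\gamma_\lambda\equiv\pm z^{H(\lambda)}$ such that
\begin{equation}\label{eq:universal}
\sR\circ\pi_{Y,Z}=\pi_{Y,Z}\circ\sR\qquad\text{on }(Y\otimes Z)^\chi
\end{equation}
for all finite dimensional $\sU$-modules $Y$ and $Z$.
\end{prop}

The proof is given in Section \ref{sec:proof}.

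\subsection{The whurl relation as a combinatorial $R$-matrix}

\begin{theorem}\label{th:main}
For every signature and all $(r,s)$, $(r',s')$ the following hold.
\begin{enumerate}
\item There is a $U$-isomorphism $R(z):W(z)\otimes W'\to W'\otimes W(z)$, unique up to a scalar.
It can be normalized to preserve the crystal lattices, with
\[
R(z)X\equiv\pm z^{H(X)}\R(X)\qquad(X\in B\otimes B').
\]
\item The bijection $\R$ commutes with $\te_i,\tf_i$ for all $i\in\Z/n\Z$, with the reflections and with $\pr$.
It satisfies the Yang--Baxter relation.
\item Taken over all signatures with given $p$ and $m$, $\R$ is the only isomorphism $B\otimes B'\to B'\otimes B$.
\item If $r=r'=1$, then $\R$ is the whurl relation \eqref{eq:whurl},
and $H=\min(\sum_it_i,\sum_iu_i)-\kappa_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $R(z)$ be the map $\sR$ of Proposition \ref{prop:universal} on $\F_\tau^\chi$.
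The elements of $\Uf$ are $\sU$-homomorphisms, so it commutes with them by naturality.
It commutes with $\pi$ by \eqref{eq:universal}, and hence with $E_0$ and $F_0$ by \eqref{eq:rotation}.
It is invertible since every $\gamma_\lambda$ is nonzero, and unique up to a scalar by Lemma \ref{lem:simple}.
Split each weight space of $\F_\tau$ as in Theorem \ref{th:Kas}(2).
In a summand of type $\lambda$, the vectors $v_\lambda$ and $v_\lambda'$
are congruent up to sign to some $X$ and to $\R(X)$. This gives the congruence.

(2) The operators $\te_i,\tf_i,\sigma_i$ with $1\leq i<n$ map dual components isomorphically, or to $0$.
So they commute with $\R$.
Reducing $R(z)\pi=\pi R(z)$ modulo $\m$ shows that $\R$ commutes with $\pr$, and hence with $\te_0$ and $\tf_0$.
For three factors, the two sides of the quantum Yang--Baxter relation are proportional by Lemma \ref{lem:simple}.
Both preserve lattices and reduce to monomial matrices, so the underlying bijections agree.

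(3) By Theorem \ref{th:components}, both sides are unions of full components,
and each type occurs at most once.
By the same theorem an isomorphism preserves types, and it is unique on each full component.

(4) Let $x,y$ be the two columns.
Row $i$ contributes the word $w_i$ consisting of $t_i$ closing and then $u_i$ opening brackets.
The number of matched pairs in a bracket word is the minimum, over all cuts,
of the number of opening brackets before the cut plus the number of closing brackets after it.
Hence $\kappa_i$ is the number of matched pairs in $w_iw_{i+1}\cdots w_{i+n-1}$.

Write $w_1\cdots w_n$ around a circle and match brackets cyclically.
Let $g_i$ be the number of matched pairs whose arc passes from $w_{i-1}$ into $w_i$.
Then $\kappa_i=\min(\sum t,\sum u)-g_i$.
The map $\R$ reflects the dual $\mathfrak{sl}_2$-string.
It therefore replaces the $a$ unmatched closing and $b$ unmatched opening brackets of $w_1\cdots w_n$
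by $b$ closing and $a$ opening ones.
In other words, it reverses exactly the brackets that stay unmatched on the circle.

If $\sum t\geq\sum u$, all opening brackets are matched on the circle,
and the new value $t_i'$ is the number of matched closing brackets in $w_i$. Thus
\[
t_i'=u_i+g_i-g_{i+1}=u_i+\kappa_{i+1}-\kappa_i.
\]
If $\sum t\leq\sum u$, we get $u_i'=t_i+g_{i+1}-g_i$ in the same way.
Since $t_i'+u_i'=t_i+u_i$, this is the same formula, and it is \eqref{eq:whurl}.
Finally, $\lambda_1+\lambda_2=s+s'$, while $\lambda_1-\lambda_2=|s-s'|+2g_1$ counts the unmatched brackets of $w_1\cdots w_n$.
So $H=g_1$.
\end{proof}

\begin{example}
Let $\tau=(+,-,+)$, $x=(3,1,2)$ and $y=(2,2,1)$.
Then $t=(3,2,2)$, $u=(2,1,1)$ and $\kappa=(3,2,3)$. The map $\R$ acts on the bracket word by
\[
\texttt{)))((}\quad\texttt{))(}\quad\texttt{))(}
\qquad\longmapsto\qquad
\texttt{)((((}\quad\texttt{))(}\quad\texttt{)((}\,.
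\]
So $x'=(1,1,1)$, $y'=(4,2,2)$ and $H=1$, in agreement with \eqref{eq:whurl}.
\end{example}

\begin{example}\label{ex:disconnected}
Reflections cannot be omitted from part (3), even if node $0$ is added.
Take $\tau=(+,-,+,-)$ and $B=B'=B^{1,1}_\tau$.
Nodes $1,3$ add or remove pairs in $y$, and nodes $0,2$ do so in $x$.
Hence each component under the Kashiwara operators is a copy of $\Z_{\geq0}^4$.
The elements
\[
(1,0,0,0)\otimes(0,0,1,0)\qquad\text{and}\qquad(0,0,1,0)\otimes(1,0,0,0)
\]
have the same weight and are the origins of two different components.
Exchanging these components is a nontrivial automorphism of the affine crystal,
although $W(z)\otimes W'$ is simple.
\end{example}

\subsection{One-dimensional sums}
Consider $B^{r_1,s_1}_\tau\otimes\dots\otimes B^{r_k,s_k}_\tau$ and put $N=\sum r_a$.
For an element $b_1\otimes\dots\otimes b_k$ and $a<c$, move the factor $b_c$ to position $a+1$ using $\R$,
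and evaluate $H$ on positions $a,a+1$.
The \emph{energy} $D$ is the sum of these values over all $a<c$.

\begin{cor}\label{cor:XM}
The energy is constant on full components.
For a type $\lambda$ as in Theorem \ref{th:components},
let $X_\lambda(t)$ be the sum of $t^D$ over the full components of type $\lambda$.
Then $X_\lambda(1)$ is the multiplicity of $L_\lambda$ in the tensor product.
For every large integer $l$, $X_\lambda(t)$ equals the one-dimensional sum of the ordinary KR crystal
$B^{r_1,s_1+l}\otimes\dots\otimes B^{r_k,s_k+l}$, in any rank at least $N$, at the partition $\lambda+(l^N)$.
\end{cor}

\begin{proof}
By Theorem \ref{th:components}, the full components of type $\lambda$ correspond to the elements of $B(\lambda)$
of weight $(s_1^{r_1},\dots,s_k^{r_k})$ that are killed by the dual operators inside each block.
The maps $\R$ and $H$ are defined by the dual crystal alone,
and do not change when the same integer is added to all entries of all dual weights.
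So this set, with the function $D$, depends neither on $\tau$ nor on $l$.
\end{proof}

In particular $X_\lambda(t)$ is a generalized Kostka polynomial \cite{Sh},
and is counted by rigged configurations through the bijection of \cite{KSS}.
For $r_1=\dots=r_k=1$ it is a Kostka--Foulkes polynomial; compare \cite{NY,KP}.

\section{Proof of the rotation identity}\label{sec:proof}
Proposition \ref{prop:universal} involves neither $n$ nor $\tau$, so we are free to choose them.
Let $\lambda^0$ be the decreasing rearrangement of $\chi$.
Its extremal weight vectors show that $V_{\lambda^0}^\chi\neq0$, and $H(\lambda^0)=0$.

\subsection{Polynomial modules}
Assume first that $s,s'\geq1$. Take $n=N+1$ and all signs equal to $+$.
Then $W$ is finite dimensional, and it is the simple $U_q(\mathfrak{sl}_n)$-module attached to an $r\times s$ rectangle.
Its restriction to $\mathfrak{gl}_{n-1}$ is multiplicity free,
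so there is only one bijection of $B$ that rotates weights and shifts the nodes $2,\dots,n-1$ as $\pr$ does.
Hence $B$ is the usual KR crystal, as described by promotion in \cite{Sh}, and so is $B'$.
We use three known facts.
\begin{enumerate}
\item[(a)] There is a $U$-isomorphism $R(z):W(z)\otimes W'\to W'\otimes W(z)$ over $\K(z)$ \cite{Ka2}.
\item[(b)] The affine crystal $B\otimes B'$ is connected \cite{KMN2,Ka2}.
\item[(c)] The function $H$ is the local energy function \cite{Sh}.
That is, it is constant along the classical arrows.
It decreases by $1$ under $\te_0$ if $\te_0$ acts on the left factor of both $X$ and $\R(X)$,
increases by $1$ if $\te_0$ acts on the right factor of both, and is otherwise unchanged.
\end{enumerate}
By Proposition \ref{prop:Howe}, $R(z)$ is the map $\sR$ of a family of nonzero scalars $\gamma_\lambda$.
Since $n\geq N$, these are defined for all partitions $\lambda$ with $V_\lambda^\chi\neq0$.
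We normalize them by $\gamma_{\lambda^0}=1$.

\begin{lemma}\label{lem:polynomial}
This family satisfies \eqref{eq:universal} for all polynomial modules $Y,Z$.
It is the only such family with $\gamma_{\lambda^0}=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rotation}, $\pi^{-1}R(z)\pi$ is again a $U$-homomorphism.
By Lemma \ref{lem:simple} it equals $cR(z)$ for a scalar $c$.
There are nonzero vectors of $\F_\tau^\chi$ with first row zero, since $N$ rows remain.
On them $\pi$ is the identification of $S_0^+\otimes Z$ with $Z\otimes S_0^+$,
which commutes with $\sR$ by naturality. So $c=1$.

Thus \eqref{eq:universal} holds when $Y=S_a^+$ and $Z$ is a product of $N$ symmetric powers.
Every simple polynomial module is a summand of such a product.
By naturality, \eqref{eq:universal} holds for $Y=S_a^+$ and every polynomial $Z$. The identity
\[
\pi_{Y_1\otimes Y_2,\,Z}=\pi_{Y_2,\,Z\otimes Y_1}\circ\pi_{Y_1,\,Y_2\otimes Z}
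\]
extends it to the case where $Y$ is a product of symmetric powers, and naturality then gives every polynomial $Y$.

Conversely, any family satisfying \eqref{eq:universal} for polynomial modules
gives a map commuting with $\Uf$ and $\pi$, and hence with $U$.
By Lemma \ref{lem:simple} it is a multiple of $R(z)$.
\end{proof}

\begin{lemma}\label{lem:limit}
We have $\gamma_\lambda\equiv\pm z^{H(\lambda)}$.
\end{lemma}

\begin{proof}
Use the absolute value on $\K(z)$ with $|q|<1$ and $|z|=1$, and the maximum norm in an orthonormal basis.
Let $\sR_1$ be the isometry defined by the constant family $1$. It reduces to $\R$ up to signs.
Let $P_\mu$ be the orthogonal projection onto the part of type $\mu$.

Take $X\in B\otimes B'$ of type $\lambda$, and let $\mu$ be the type of $\pr X$.
Lift $X$ to a unit vector $v$ of type $\lambda$.
Let $k(X)$ and $k'(X)$ be the sums of the first row of the factor $B$ in $X$ and in $\R(X)$. Then
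\[
\pi v\equiv\pm z^{k(X)}\pr X,\qquad \pi\sR_1v\equiv\pm z^{k'(X)}\pr\,\R(X).
\]
Applying $P_\mu$ to $R(z)\pi v=\pi R(z)v$ gives
\[
\gamma_\mu\,\sR_1P_\mu\pi v=\gamma_\lambda\,P_\mu\pi\sR_1v .
\]
The left side has norm $|\gamma_\mu|$ and the right side has norm at most $|\gamma_\lambda|$.
So $|\gamma_\mu|\leq|\gamma_\lambda|$.
As $\pr$ permutes a finite set, equality holds for every $X$.
We may then divide by $\gamma_\lambda$ and reduce modulo $\m$, which yields
\[
\gamma_\mu/\gamma_\lambda\equiv\pm z^{k'(X)-k(X)}.
\]
Recall that $\te_0=\pr^{-1}\te_{n-1}\pr$ and that the classical arrows preserve types.
By (b) and $\gamma_{\lambda^0}=1$, we conclude that $\gamma_\lambda\equiv\pm z^{h(\lambda)}$ for some integers $h(\lambda)$.

Regard $h$ as a function on $B\otimes B'$.
It satisfies $h(\pr X)=h(X)+k'(X)-k(X)$.
Since $\pr X$ and $\pr\,\te_0X$ have the same type,
\[
h(\te_0X)-h(X)=\bigl(k(\te_0X)-k(X)\bigr)-\bigl(k'(\te_0X)-k'(X)\bigr).
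\]
The operator $\te_0$ lowers by $1$ the first row sum of the factor on which it acts.
The factor $B$ is on the left in $X$ and on the right in $\R(X)$.
So $h$ obeys the rule in (c).
By (b), and because $h$ and $H$ both vanish on type $\lambda^0$, we get $h=H$.
\end{proof}

\subsection{Arbitrary modules}
Now let $s,s'$ be arbitrary.
Tensoring a module with the determinant adds $1$ to all entries of its weights,
and does not change the operators $\sE_j,\sF_j$.
We use this to identify $V_\lambda^\chi$ with $V_{\lambda+(l^N)}^{\chi+(l^N)}$,
and we transport the vectors $v_\lambda,v_\lambda'$ accordingly.

For each large $l$, apply Lemma \ref{lem:polynomial} to $(s+l,s'+l)$.
This gives scalars $\gamma_\lambda^{(l)}$, defined whenever $\lambda_N\geq-l$.
The identity \eqref{eq:universal} for $l+1$ and the pair $(Y,Z\otimes\det)$
is the same as the identity for $l$ and the pair $(Y,Z)$.
By the uniqueness in Lemma \ref{lem:polynomial}, the family $\gamma^{(l+1)}$ extends $\gamma^{(l)}$.
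So these families define a single family $\gamma_\lambda$.
Since $H$ is unchanged by the shift, Lemma \ref{lem:limit} gives $\gamma_\lambda\equiv\pm z^{H(\lambda)}$.

Finally let $Y,Z$ be any finite dimensional modules.
Choose large $l_1,l_2$ such that $Y\otimes\det^{l_1}$ and $Z\otimes\det^{l_2}$ are polynomial.
For these two modules \eqref{eq:universal} holds, with $l=l_1+l_2$.
Twisting $Z$ has no effect on $\pi_{Y,Z}$.
Twisting $Y$ multiplies it by $(\prod_j\zeta_j)^{l_1}=z^{rl_1}$, both for $\chi$ and for $\chi'$.
Hence \eqref{eq:universal} holds for $Y$ and $Z$.
This proves Proposition \ref{prop:universal}. \qed

\begin{thebibliography}{HHIKTT}
\bibitem[BKK]{BKK} G. Benkart, S.-J. Kang and M. Kashiwara, Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$, J. Amer. Math. Soc. 13 (2000).
\bibitem[DJM]{DJM} E. Date, M. Jimbo and T. Miwa, Representations of $U_q(\mathfrak{gl}(n,\mathbb C))$ at $q=0$ and the Robinson--Schensted correspondence, in Physics and Mathematics of Strings, World Scientific, 1990.
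\bibitem[FK]{FK} B. Fontaine and J. Kamnitzer, Cyclic sieving, rotation, and geometric representation theory, Selecta Math. 20 (2014).
\bibitem[FOY]{FOY} K. Fukuda, M. Okado and Y. Yamada, Energy functions in box ball systems, Internat. J. Modern Phys. A 15 (2000).
\bibitem[HHIKTT]{HHIKTT} G. Hatayama, K. Hikami, R. Inoue, A. Kuniba, T. Takagi and T. Tokihiro, The $A_M^{(1)}$ automata related to crystals of symmetric tensors, J. Math. Phys. 42 (2001).
\bibitem[Ha]{Ha} T. Hayashi, $Q$-analogues of Clifford and Weyl algebras, Comm. Math. Phys. 127 (1990).
\bibitem[HI]{HI} K. Hikami and R. Inoue, Supersymmetric extension of the integrable box-ball system, J. Phys. A 33 (2000).
\bibitem[Ho]{Ho} R. Howe, Remarks on classical invariant theory, Trans. Amer. Math. Soc. 313 (1989).
\bibitem[KMN1]{KMN1} S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, Affine crystals and vertex models, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).
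\bibitem[KMN2]{KMN2} S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, Perfect crystals of quantum affine Lie algebras, Duke Math. J. 68 (1992).
\bibitem[Ka1]{Ka1} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991).
\bibitem[Ka2]{Ka2} M. Kashiwara, On level-zero representations of quantized affine algebras, Duke Math. J. 112 (2002).
\bibitem[KV]{KV} M. Kashiwara and M. Vergne, On the Segal--Shale--Weil representations and harmonic polynomials, Invent. Math. 44 (1978).
\bibitem[KSS]{KSS} A. N. Kirillov, A. Schilling and M. Shimozono, A bijection between Littlewood--Richardson tableaux and rigged configurations, Selecta Math. 8 (2002).
\bibitem[Ku]{Ku} A. Kuniba, Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations mixing particles and holes, SIGMA 14 (2018), 067.
\bibitem[KOY]{KOY} A. Kuniba, M. Okado and Y. Yamada, Box-ball system with reflecting end, J. Nonlinear Math. Phys. 12 (2005).
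\bibitem[KL]{KL} J.-H. Kwon and S.-M. Lee, Affinization of $q$-oscillator representations of $U_q(\mathfrak{gl}_n)$, Lett. Math. Phys. 113 (2023).
\bibitem[KO]{KO} J.-H. Kwon and M. Okado, Higher level $q$-oscillator representations for $U_q(C_n^{(1)})$, $U_q(C^{(2)}(n+1))$ and $U_q(B^{(1)}(0,n))$, Comm. Math. Phys. 385 (2021).
\bibitem[KP]{KP} J.-H. Kwon and E. Park, Duality on Fock spaces and combinatorial energy functions, J. Combin. Theory Ser. A 134 (2015).
\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, Crystals and total positivity on orientable surfaces, Selecta Math. 19 (2013).
\bibitem[LPS]{LPS} T. Lam, P. Pylyavskyy and R. Sakamoto, Box-basket-ball systems, Rev. Math. Phys. 24 (2012); arXiv:1011.5930.
\bibitem[vL]{vL} M. van Leeuwen, Double crystals of binary and integral matrices, Electron. J. Combin. 13 (2006).
\bibitem[Lu]{Lu} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.
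\bibitem[NY]{NY} A. Nakayashiki and Y. Yamada, Kostka polynomials and energy functions in solvable lattice models, Selecta Math. 3 (1997).
\bibitem[Sh]{Sh} M. Shimozono, Affine type $A$ crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties, J. Algebraic Combin. 15 (2002).
\bibitem[St]{St} J. Stembridge, Multiplicity-free products of Schur functions, Ann. Comb. 5 (2001).
\bibitem[TS]{TS} D. Takahashi and J. Satsuma, A soliton cellular automaton, J. Phys. Soc. Japan 59 (1990).
\bibitem[TV]{TV} V. Tarasov and A. Varchenko, Duality for Knizhnik--Zamolodchikov and dynamical equations, Acta Appl. Math. 73 (2002).
\end{thebibliography}
\end{document}
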